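\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Aut}{\mathbf{Aut}}
\newcommand{\Sym}{\mathbf{Sym}}
\newcommand{\Alt}{\mathbf{Alt}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Oo}{\mathcal{O}}

\title{The Exact Threshold for Choiceless Preorders on Hypercubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Choiceless Polynomial Time (CPT) can only construct objects with polynomially many automorphic images. Pago used this to show that CPT cannot construct a preorder on the $n$-dimensional hypercube with colour classes of size $\Oo(n)$, and asked where the threshold lies. His question leaves a gap between $n^2$ and $2^n/\sqrt n$.

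We determine the least number of automorphic images of a preorder with colour classes of size at most $M$ exactly, for all $n\ge 9$ and all $M$. For $M=2^{n-t}$ it is $2^t\,n!/(n-t+1)!$. It follows that CPT can construct preorders with colour classes of size at most $M(n)$ if and only if $M(n)\ge 2^{n-\Oo(n/\log n)}$. We also find the exact minimum when only permutations of the coordinates are allowed, and we extend the threshold to preorders that cover only part of the hypercube. The proofs are elementary.
\end{abstract}

\section{Introduction}

\emph{Choiceless Polynomial Time} with counting (CPT) was introduced by Blass, Gurevich and Shelah \cite{BGS} in the search for a logic capturing PTIME. Its programs compute with hereditarily finite sets of polynomial size and may not make arbitrary choices. A program that builds an object therefore builds all its automorphic images as well. This puts objects with large orbits out of reach.

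Preorders are a natural test of this limitation. A total preorder arranges the universe into a sequence of \emph{colour classes}, and small classes make it a useful substitute for a linear order. Pago \cite{Pago21} proved that, on the $n$-dimensional hypercube $H_n$, preorders with classes of size $\Oo(n)$ have orbits of super-polynomial size in $2^n$. He remarked that the argument extends to classes of size $o(n^2)$. The finest preorder with polynomial orbit known to him had classes of size $\Theta(2^n/\sqrt n)$. He asked for the true threshold, and for the finest preorder that CPT can define.

We answer both questions. The threshold is $2^{n-\Theta(n/\log n)}$, and an explicit CPT-program reaches it. Behind this is an exact formula for the smallest possible orbit at every class size. If each class contains at most a $2^{-t}$ fraction of the vertices, then the most symmetric choice is to read $t-1$ bits of a vertex and the parity of all its bits.

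In terms of groups, we determine the largest order of a group of hypercube automorphisms whose vertex orbits have size at most $M$. The answer does not depend on the dimension, once that is large enough to hold the extremal group. The main step compares a group with the stabiliser of a facet. If passing from the facet stabiliser to the whole group enlarges the stabilisers of both ends of a suitable edge by a large factor, then the orbit of that edge is a subgraph of large minimum degree. Such a subgraph of the hypercube has exponentially many vertices.

\section{Choiceless computation and the threshold for preorders}
\label{sec:results}

Logarithms are to base $2$. The hypercube $H_n$ has vertex set $\{0,1\}^n$, and two strings are adjacent if they differ in one position. The group $\Sym_n\le\Aut(H_n)$ acts by permuting positions. We identify a total preorder with the ordered partition $\Pp=(C_1,\dots,C_N)$ into its colour classes. Its stabiliser consists of the automorphisms that fix every $C_i$ as a set.

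\paragraph*{Constructing preorders}
As in \cite{Pago21}, the lower bounds use only two properties of CPT. Every stage of a run is a hereditarily finite set fixed by all automorphisms of the input, and its transitive closure has polynomial size. We say that a program \emph{constructs} $\Pp$ if the transitive closure of some stage contains an object whose stabiliser is contained in that of $\Pp$. This covers every encoding from which $\Pp$ can be recovered in an isomorphism-invariant way. A constructed preorder has an orbit of size $2^{\Oo(n)}$.

\paragraph*{The extremal functions}
Put $c_m:=\binom{m}{\lfloor m/2\rfloor}$. For an integer $M\ge1$ let
\[
\delta(M):=\lfloor\log M\rfloor+1,\qquad \alpha(M):=\max\{m\ge1\mid c_m\le M\}.
\]
Define
\[
F(M):=2^{\delta(M)-1}\,\delta(M)!\qquad\text{and}\qquad f(M):=\alpha(M)!,
\]
except for the following values:
\begin{gather*}
F(3):=6,\qquad F(126):=F(127):=9!,\\
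f(4):=8,\qquad f(5):=10,\qquad f(9):=36,\qquad f(18):=f(19):=144.
\end{gather*}
Each exceptional value is larger than the one given by the general formula.

\begin{theorem}\label{thm:main}
Let $\Pp$ be a preorder on $H_n$ whose colour classes have size at most $M$.
\begin{enumerate}[(a)]
\item The $\Aut(H_n)$-orbit of $\Pp$ has size at least $2^n\,n!/F(M)$.
\item The $\Sym_n$-orbit of $\Pp$ has size at least $n!/f(M)$.
\end{enumerate}
For $n\ge9$, bound (a) is attained for every $M<2^n$, and bound (b) for every $M\le c_n$.
\end{theorem}

For larger $M$ there is an invariant preorder, so the theorem covers the whole range. In the setting of \cite{Pago21}, where $M=\Oo(n)$, it says that only $n^{\Oo(\log\log n)}$ of the $2^n n!$ automorphisms can stabilise $\Pp$. At the other end of the range it gives the threshold.

\begin{corollary}\label{cor:threshold}
For a function $M(n)\ge1$, the following are equivalent.
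\begin{enumerate}[(1)]
\item Some CPT-program constructs on every $H_n$ a preorder with colour classes of size at most $M(n)$.
\item There are such preorders whose orbits have size polynomial in $2^n$.
\item $M(n)\ge 2^{n-\Oo(n/\log n)}$.
\end{enumerate}
Moreover, for fixed $k>0$, the least size of the largest colour class among preorders with at most $2^{kn}$ automorphic images is $2^{n-(k+o(1))n/\log n}$.
\end{corollary}

Pago stresses that his proof needs the small classes to cover the whole hypercube. Our second theorem removes this assumption.

\begin{theorem}\label{thm:classes}
Fix $k>0$. A preorder on a subset $U$ of $\{0,1\}^n$ whose $\Sym_n$-orbit has size at most $2^{kn}$ has at most $2^{(k+o(1))n/\log n}$ colour classes. The constant $k$ in the exponent is optimal.
\end{theorem}

In particular, a CPT-constructible preorder with classes of size $2^{o(n)}$ covers only $2^{o(n)}$ vertices. Theorem~\ref{thm:main} and Corollary~\ref{cor:threshold} are proved in Section~\ref{sec:orbit}, and Theorem~\ref{thm:classes} in Section~\ref{sec:classes}.

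\section{Previous work and the role of preorders}

\paragraph*{Choiceless computation}
The interest in preorders comes from the Cai--F\"urer--Immerman (CFI) query \cite{CFI}. Dawar, Richerby and Rossman \cite{DRR} defined it in CPT over ordered base graphs. Pakusa, Schalth\"ofer and Selman \cite{PSS} extended this to preordered base graphs with colour classes of logarithmic size. Pago's theorem shows that such a preorder cannot be supplied on hypercubes, and Corollary~\ref{cor:threshold} shows that one cannot come anywhere near it. We make no claim about the definability of the query itself.

Orbit arguments of this kind also appear in Rossman's theorem on dual vector spaces \cite{Rossman} and in Pago's later work on symmetric XOR-circuits over hypercubes \cite{Pago23}. A recent preprint \cite{OpenAI} separates CPT from PTIME by a linear-consistency query. We do not use it. To our knowledge, the bounds in \cite{Pago21} were the best available for preorders on hypercubes.

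\paragraph*{Permutation groups}
From \cite{Pago21} we take the problem and its reduction to stabilisers. We do not need the supporting partitions of Anderson and Dawar \cite{AD}, which are the main tool there.

Theorem~\ref{thm:main}(b) says that a large permutation group has a long orbit on the power set. Much is known about such orbits under structural hypotheses. Regular orbits exist for groups of odd order \cite{Gluck} and for all but finitely many primitive groups not containing the alternating group \cite{CNS}. See Sabatini \cite{Sabatini} for recent results on the structure of set-stabilisers. Our bounds hold for all groups and do not use the classification of finite simple groups. The sources of two standard ingredients are given where we use them, in Sections~\ref{sec:facets} and~\ref{sec:classes}.

\section{From preorders to groups acting on hypercubes}
\label{sec:groups}

Every automorphism of $H_n$ has the form $x\mapsto\pi(x)\oplus w$ with $\pi\in\Sym_n$ and $w\in\{0,1\}^n$. Thus $|\Aut(H_n)|=2^n n!$, and automorphisms act on the set $[n]$ of positions through $\pi$. We call $G\le\Aut(H_n)$ \emph{transitive} if it is transitive on positions. Put
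\[
\mu(G):=\max_{x\in\{0,1\}^n}|Gx|,\qquad \sigma(G):=\min_{x\in\{0,1\}^n}|G_x|,
\]
where $Gx$ is the orbit and $G_x$ the stabiliser of $x$. Then
\[
|G|=\mu(G)\,\sigma(G).
\]
Both parameters are invariant under conjugation, and neither increases on passing to a subgroup. A group with a fixed vertex is conjugate, by a translation, to a subgroup of $\Sym_n$.

\begin{proposition}\label{prop:reduction}
The stabiliser $G$ of a preorder with colour classes of size at most $M$ satisfies $\mu(G)\le M$. Conversely, every group $G$ with $\mu(G)\le M$ stabilises such a preorder.
\end{proposition}
\begin{proof}
Each orbit of the stabiliser lies in one colour class. For the converse, list the orbits of $G$ in any order.
\end{proof}

\paragraph*{The extremal groups}
Let $D_m\le\Aut(H_m)$ consist of the maps $x\mapsto\pi(x)\oplus w$ with $w$ of even weight. Its orbits are the two parity classes. Dihedral groups below act naturally on the corners of a polygon, which serve as positions.
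\[
\begin{array}{l|c|c|c}
G&\text{positions}&\mu(G)&|G|\\\hline
D_m&m&2^{m-1}&2^{m-1}m!\\
\Sym_m&m&c_m&m!\\
\text{dihedral group of the square}&4&4&8\\
\text{dihedral group of the pentagon}&5&5&10\\
\Sym_3\times\Sym_3&6&9&36\\
\Sym_4\times\Sym_3&7&18&144
\end{array}
\]
Each of these acts on larger hypercubes, with the same $\mu$, by leaving the other positions alone. The groups $D_m$, $\Sym_3$ and $\Sym_9$ realise all values of $F$. The groups in the last five rows realise all values of $f$.

\paragraph*{Splitting the positions}
Let $\Delta\subseteq[n]$ be $G$-invariant. Write $G^\Delta$ for the group induced on $\{0,1\}^\Delta$ and $K$ for the kernel of this action. Then $K$ acts faithfully on $\{0,1\}^{[n]\setminus\Delta}$.

\begin{lemma}\label{lem:split}
We have $\sigma(G)\le\sigma(G^\Delta)\,\sigma(K)$ and $\mu(G)\ge\mu(G^\Delta)\,\mu(K)$.
\end{lemma}
\begin{proof}
Choose $u\in\{0,1\}^\Delta$ and $z\in\{0,1\}^{[n]\setminus\Delta}$ with smallest stabilisers in $G^\Delta$ and $K$. The stabiliser of $(u,z)$ in $G$ maps into $(G^\Delta)_u$ with kernel $K_z$. This gives the first inequality. The second follows from $|G|=|G^\Delta||K|$.
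\end{proof}

\paragraph*{Swaps}
For positions $i\ne l$ and $\epsilon\in\{0,1\}$, the \emph{swap} $\tau_{il}^\epsilon$ exchanges the bits at $i$ and $l$ and adds $\epsilon$ to both. The swaps in $\Sym_n$ are the transpositions. If $x\mapsto\pi(x)\oplus w$ has a fixed vertex, then it has $2^{\gamma}$ of them, where $\gamma$ is the number of cycles of $\pi$. So swaps fix half of the vertices, and all other non-identity automorphisms fix at most a quarter. In particular, conjugates of swaps are swaps.

\section{Approximating groups by stabilisers of facets}
\label{sec:facets}

We need two lower bounds for subgraphs of the hypercube. They are folklore forms of the edge-isoperimetric inequality (compare \cite{CFGS}) and of the Kruskal--Katona theorem. We include the short proofs.

\begin{lemma}\label{lem:degree}
Let $X,Y\subseteq\{0,1\}^n$ be non-empty and $p,q\ge1$. Suppose that every vertex of $X$ has at least $p$ neighbours in $Y$, and every vertex of $Y$ has at least $q$ neighbours in $X$.
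\begin{enumerate}[(a)]
\item If $p=q$, then $|X|\ge2^{p-1}$.
\item If all strings in $X$ have weight $w$ and all strings in $Y$ have weight $w+1$, then $|X|\ge\binom{p+q-1}{p}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $p+q$. If $p=1$ or $q=1$, the claims follow from $|X|\ge q$. Otherwise $|X|\ge2$. Choose a position $i$ on which $X$ is not constant, and split $X$ and $Y$ according to the bit at $i$. Each vertex loses at most one neighbour, so all four parts are non-empty.

For (a), both halves satisfy the hypothesis with $p-1$. For (b), the half with bit $0$ satisfies it with $(p-1,q)$, since there the vertices of $Y$ lose no neighbour. Likewise, the half with bit $1$ satisfies it with $(p,q-1)$. Hence $|X|\ge\binom{p+q-2}{p-1}+\binom{p+q-2}{p}=\binom{p+q-1}{p}$.
\end{proof}

A \emph{facet} at position $i$ is a set $\{x\mid x_i=\epsilon\}$. Automorphisms permute the $2n$ facets, and only the identity fixes them all. The next lemma is the key step.

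\begin{lemma}\label{lem:facet}
Let $G\le\Aut(H_n)$, and let $L$ be a facet whose setwise stabiliser $G_L$ has index $h\ge2$. Then
\[
\sigma(G)\le\delta(\mu(G))\cdot\sigma(G_L),
\qquad\text{and}\qquad
\sigma(G)\le\Bigl\lceil\frac{\alpha(\mu(G))}2\Bigr\rceil\cdot\sigma(G_L)\quad\text{if }G\le\Sym_n .
\]
Moreover, one of the following holds.
\begin{enumerate}[(i)]
\item $\mu(G_L)\le\mu(G)/2$.
\item $h$ is odd, and there is a $G$-invariant set $\Delta$ of $h$ positions such that $\mu(G^\Delta)=c_h$ and, after conjugating $G$ by a translation, $G^\Delta\le\Sym(\Delta)$. No translation is needed if $G\le\Sym_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $L$ be at position $i$. Choose a vertex $x$ with $|G_L\cap G_x|=\sigma(G_L)$, and let $y$ be obtained from $x$ by flipping bit $i$. An automorphism fixing one of $x,y$ fixes the other if and only if it fixes position $i$, which holds if and only if it fixes $L$. Thus
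\[
G_L\cap G_x=G_x\cap G_y=G_L\cap G_y .
\]
Let $k_x$ and $k_y$ be the indices of this group in $G_x$ and $G_y$. They are the lengths of the orbits of position $i$ under $G_x$ and $G_y$. With $k:=\min\{k_x,k_y\}$ we get
\begin{equation}\label{eq:step}
\sigma(G)\le k\,\sigma(G_L),\qquad\text{and hence}\qquad \mu(G)\ge\frac hk\,\mu(G_L).
\end{equation}

The vertex $x$ has $k_x$ neighbours in $G_xy$, and $y$ has $k_y$ neighbours in $G_yx$. So the orbits $Gx$ and $Gy$ satisfy the hypothesis of Lemma~\ref{lem:degree} with $p=q=k$. This gives $\mu(G)\ge2^{k-1}$, that is, $k\le\delta(\mu(G))$. If $G\le\Sym_n$, the two orbits lie in consecutive weight layers. Then $\mu(G)\ge c_{2k-1}$, so $k\le\lceil\alpha(\mu(G))/2\rceil$. This proves both bounds on $\sigma(G)$.

Let $\Delta$ be the $G$-orbit of position $i$. If the orbit of $L$ contains the complement of $L$, then $h=2|\Delta|\ge2k$, and (i) follows from \eqref{eq:step}.

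Otherwise the orbit of $L$ contains exactly one facet at each position of $\Delta$, so $h=|\Delta|$. After a translation these facets all prescribe the same bit, and then $G^\Delta\le\Sym(\Delta)$. Name $x,y$ so that $x_i=0$, and let $w$ be the weight of $x$ on $\Delta$. The group $G_x$ moves $i$ only to zeros of $x$, and $G_y$ moves it only to ones of $y$. Hence $k_x\le h-w$ and $k_y\le w+1$, which gives $2k\le h+1$. If $2k\le h$, then (i) holds again.

Suppose that $h=2k-1$. All images of the edge $xy$ change a position in $\Delta$. So the projections of $Gx$ and $Gy$ to $\{0,1\}^\Delta$ also satisfy the hypothesis of Lemma~\ref{lem:degree}(b) with $p=q=k$. Thus $c_h\le\mu(G^\Delta)\le\mu(\Sym_h)=c_h$, which is (ii).
\end{proof}

\section{The Exact Orbit Theorem}
\label{sec:orbit}

\begin{theorem}\label{thm:technical}
Every $G\le\Aut(H_n)$ satisfies $|G|\le F(\mu(G))$. Every $G\le\Sym_n$ satisfies $|G|\le f(\mu(G))$.
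\end{theorem}

The proof is by induction on $n$. Intransitive groups are handled by Lemma~\ref{lem:split}, because $F$ and $f$ turn out to be supermultiplicative. Two cases remain:
\begin{enumerate}[(1)]
\item $G$ contains no swap. Here we iterate Lemma~\ref{lem:facet}.
\item $G$ is transitive and contains a swap. Here the swaps generate a normal subgroup that we can describe explicitly.
\end{enumerate}
We first collect the inequalities that the two cases need.

\subsection{Arithmetic preparations}

The numbers $c_1,\dots,c_{10}$ are $1,2,3,6,10,20,35,70,126,252$. Put
\[
s_m:=\sigma(\Sym_m)=\frac{m!}{c_m}=\lfloor m/2\rfloor!\,\lceil m/2\rceil!,\qquad j_m:=\lfloor\log c_m\rfloor .
\]
We use freely that $s_m=\lceil m/2\rceil s_{m-1}$ and $c_{m+1}\le2c_m$. The latter gives
\[
\alpha(xy)\ge\alpha(x)+\lfloor\log y\rfloor .
\]

\begin{lemma}\label{lem:factorials}\leavevmode
\begin{enumerate}[(a)]
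\item $(b+j_b)!\ge2\,b!^2$ for $b\ge5$.
\item $2^{j_b}(j_b+1)!\ge2\,b!$ for $b\ge6$, $b\notin\{9,10\}$.
\item $(a+j_b)!\ge a!\,b!$ for $a\ge b\ge4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $d:=b-j_b\ge1$. We have $(2b-d)!\ge(2b)!/(2b)^d$ and $(b-d+1)!\ge b!/b^{d-1}$. So (a) and (b) follow, respectively, from
\[
\text{(A)}\quad\binom{2b}{b}\ge2(2b)^d,\qquad\qquad\text{(B)}\quad2^b\ge4(2b)^{d-1}.
\]
Fix $d$. If one of these holds for some $b\ge2d$, then it holds for all larger $b$: in each step the left side at least doubles, and the right side grows by a factor of at most $(1+1/b)^d<2$.

For $5\le b\le8$ we have $d=2$. With $d=2$, (A) holds at $b=5$ and (B) at $b=6$. With $d\le3$, (A) holds at $b=9$ and (B) at $b=11$. Finally let $d\ge4$. The standard bound $c_b\ge2^b/\sqrt{2b+2}$ and $c_b<2^{b-d+1}$ give $b\ge2^{2d-3}$. At $b=2^{2d-3}$ we have $2(2b)^d=2^{1+d(2d-2)}\le2^b$, which implies both (A) and (B).

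For (c), note that $(a+j_b)!/a!\ge(b+j_b)!/b!\ge b!$. The last step is (a), or $6!\ge4!^2$ if $b=4$.
\end{proof}

\begin{lemma}\label{lem:supermult}
The functions $f$ and $F$ are non-decreasing and $f\le F$. For all $x,y\ge1$,
\[
F(x)F(y)\le F(xy)\qquad\text{and}\qquad f(x)f(y)\le f(xy).
\]
\end{lemma}
\begin{proof}
Monotonicity is clear from the definitions. The function $f$ increases exactly at the following points:
\[
\begin{array}{c|ccccccccc}
M&2&3&4&5&6&9&10&18&c_a\ (a\ge6)\\\hline
f(M)&2&6&8&10&24&36&120&144&a!
\end{array}
\]
At the first eight, $F$ takes the values $4,6,24,24,24,192,192,1920$. Also $F(c_a)\ge a!$ for $a\ge6$, by Lemma~\ref{lem:factorials}(b) together with $F(126)=9!$ and $F(252)=2^7\,8!>10!$. Hence $f\le F$.

For the products we may assume $x\ge y\ge2$. Let $i:=\lfloor\log y\rfloor$ and $i':=\lfloor\log x\rfloor$.

Consider $F$, and write $w_i:=2^i(i+1)!$. Then $F(xy)\ge w_{i+i'}$. The ratio
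\[
\frac{w_{i+i'}}{w_iw_{i'}}=\frac{(i+i'+1)!}{(i+1)!\,(i'+1)!}
\]
increases in both indices. It is $3/2$ at $(1,1)$ and $4$ at $(1,6)$. An exceptional value of $F$ exceeds the general formula by a factor of at most $3/2$. This settles all pairs except $x=y=3$, where $36\le F(9)$.

For $f$ it suffices to take $x,y$ from the table. If $y\ge20$, use Lemma~\ref{lem:factorials}(c).

If $y\le18$ and $x\ge10$, there is $a\ge5$ with $f(x)\le a!$ and $2x\ge c_{a+1}$; for $x=18$ take $a=6$. Then $f(xy)\ge(a+i)!$. So $f(xy)/f(x)$ is at least $6,42,336,3024$ for $i=1,2,3,4$, whereas $f(y)$ is at most $6,24,120,144$.

The pairs with $x\le9$ are covered by the next table.
\[
\begin{array}{c|cccccccc}
xy&4&6&8&9&10\text{--}17&18&20\text{--}34&\ge35\\\hline
f(x)f(y)\le&4&12&16&36&64&144&240&1296\\
f(xy)\ge&8&24&24&36&120&144&720&5040
\end{array}\qedhere
\]
\end{proof}

Our bounds on $\sigma$ use two further non-decreasing functions:
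\[
\Phi(M):=\begin{cases}1&M=1,\\ \delta(M)!/2&M\ge2,\end{cases}
\qquad\qquad
\varphi(M):=\begin{cases}1&M\le4,\\2&M=5,\\ s_{\alpha(M)}/2&M\ge6.\end{cases}
\]
Since $M<2^{\delta(M)}$ and $M<2c_{\alpha(M)}$, they satisfy
\begin{equation}\label{eq:phi}
M\,\Phi(M)\le F(M)\qquad\text{and}\qquad M\,\varphi(M)\le f(M).
\end{equation}

\begin{lemma}\label{lem:phi}
Let $\psi\in\{\Phi,\varphi\}$, let $h\ge3$ be odd, and let $y\ge2$. Then $s_h/2\le\psi(c_h)$ and $s_h\,\psi(y)\le\psi(c_hy)$.
\end{lemma}
\begin{proof}
We have $F(M)\le M\,\delta(M)!$ for all $M$. Hence $h!\le f(c_h)\le F(c_h)\le c_h(j_h+1)!$, that is, $s_h\le(j_h+1)!$. This gives the first claim for $\Phi$. It also gives the second, as $\Phi(c_hy)/\Phi(y)\ge(\delta(y)+j_h)!/\delta(y)!\ge(j_h+1)!$.

For $\varphi$, the first claim is an equality. For $y\le4$ we have $\varphi(c_hy)\ge s_{h+1}/2\ge s_h$, and for $y=5$ we have $\varphi(c_hy)\ge s_{h+2}/2\ge3s_h$. For $y\ge6$, let $a\ge b\ge3$ be the numbers $h$ and $\alpha(y)$ in order. Then $c_hy\ge c_ac_b\ge c_{a+j_b}$, so it suffices to show $s_as_b\le s_{a+j_b}$. For $b=3$ this reads $2s_a\le s_{a+1}$. For $b\ge4$ it follows from Lemma~\ref{lem:factorials}(c) and $c_ac_b\ge c_{a+j_b}$.
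\end{proof}

\subsection{The case of groups without swaps}

By \eqref{eq:phi}, the following lemma proves Theorem~\ref{thm:technical} in case (1).

\begin{lemma}\label{lem:noswap}
If $G\le\Aut(H_n)$ contains no swap, then $\sigma(G)\le\Phi(\mu(G))$. If in addition $G\le\Sym_n$, then $\sigma(G)\le\varphi(\mu(G))$.
\end{lemma}

We start with the base of the induction.

\begin{lemma}\label{lem:base}
Let $G$ contain no swap. If $G\le\Sym_n$ and $\mu(G)\le4$, or if $G\le\Aut(H_n)$ and $\mu(G)\le3$, then $\sigma(G)=1$.
\end{lemma}
\begin{proof}
First let $G\le\Sym_n$, and view vertices as sets of positions. If $G$ is abelian, take one position from each orbit. An element fixing this set fixes each chosen position, and therefore its whole orbit. So the stabiliser is trivial.

Otherwise $G^\Delta$ is non-abelian for some orbit $\Delta$, and $|\Delta|\le4$. The non-abelian transitive groups of degree at most $4$ are $\Sym_3$, the dihedral group of the square, $\Alt_4$ and $\Sym_4$, with $\mu=3,4,6,6$. By Lemma~\ref{lem:split}, $G^\Delta$ is one of the first two and $G$ is faithful on $\Delta$. The stabiliser of a position $i\in\Delta$ then has order two, and its generator acts on $\Delta$ as a transposition. The generator is not a swap, so it moves some $l\notin\Delta$. The set $\{i,l\}$ has trivial stabiliser.

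Now let $G\le\Aut(H_n)$ with $\mu(G)\le3$. If some vertex orbit has size $1$ or $3$, its bitwise majority is a fixed vertex, and the first part applies to a conjugate of $G$. Otherwise all orbits have size $2$, and $G$ is an elementary abelian $2$-group. If $G$ had a subgroup of order $4$, every vertex would be fixed by one of its three involutions. But each of them fixes at most a quarter of the vertices. So $|G|=2=\mu(G)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:noswap}]
We prove both statements by induction on $|G|$. Write $\psi$ for $\Phi$ or $\varphi$ as appropriate, and $\mu:=\mu(G)$. By Lemma~\ref{lem:base} we may assume $\mu\ge4$ for $\Phi$ and $\mu\ge5$ for $\varphi$. Apply Lemma~\ref{lem:facet} to a facet $L$ that $G$ moves.

\medskip\noindent\emph{Alternative (i): $\mu(G_L)\le\mu/2$.}
For $\Phi$, let $m:=\delta(\mu)\ge3$. By induction $\sigma(G_L)\le(m-1)!/2$, so $\sigma(G)\le m!/2$.

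For $\varphi$, let $m:=\alpha(\mu)$. If $\mu\le9$, then $m\le4$ and $\sigma(G_L)=1$, so $\sigma(G)\le2=\varphi(\mu)$. If $\mu\ge10$, then $m\ge5$ and $\mu(G_L)<c_{m+1}/2\le c_m$. By induction $\sigma(G_L)\le s_{m-1}/2$, so $\sigma(G)\le\lceil m/2\rceil s_{m-1}/2=s_m/2$.

\medskip\noindent\emph{Alternative (ii).}
We may assume $G^\Delta\le\Sym(\Delta)$, where $h=|\Delta|\ge3$ is odd and $\mu(G^\Delta)=c_h$. Let $K$ be the kernel of the action on $\{0,1\}^\Delta$. It is a proper subgroup of $G$. If $K\ne1$, then $\mu(K)\ge2$. Lemma~\ref{lem:split}, induction and Lemma~\ref{lem:phi} give
\[
\sigma(G)\le s_h\,\psi(\mu(K))\le\psi(c_h\,\mu(K))\le\psi(\mu).
\]

Let $K=1$. Since $\mu\ge c_h$, Lemma~\ref{lem:phi} shows that it suffices to prove $\sigma(G)\le s_h/2$. If $G^\Delta\ne\Sym(\Delta)$, then $\sigma(G)=|G|/\mu\le h!/(2c_h)$, as required.

Otherwise take $g\in G$ inducing a transposition on $\Delta$. As $g$ is not a swap, it moves some $z\in\{0,1\}^{[n]\setminus\Delta}$. Choose $u\in\{0,1\}^\Delta$ of weight $(h+1)/2$ that is fixed by $g$. The stabiliser of $u$ in $G$ has order $s_h$ and contains $g$. The stabiliser of $(u,z)$ is a proper subgroup of it, and so has order at most $s_h/2$.
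\end{proof}

\subsection{The case of transitive groups with swaps}

\begin{lemma}\label{lem:swap}
Assume that Theorem~\ref{thm:technical} holds in all dimensions below $n$. Then it holds for every transitive $G\le\Aut(H_n)$ that contains a swap.
\end{lemma}
\begin{proof}
Let $W$ be the normal subgroup generated by the swaps in $G$. Join two positions if $G$ contains a swap on them. The components $B_1,\dots,B_r$ of this graph, which we call \emph{blocks}, are permuted transitively by $G$. They have a common size $a\ge2$, so $r<n$.

Conjugating $\tau_{il}^\epsilon$ by the translation by $u$ changes $\epsilon$ to $\epsilon\oplus u_i\oplus u_l$. We may therefore assume that $G$ contains the transpositions along a spanning tree of each block. No translation is needed if $G\le\Sym_n$. Now $W$ is the direct product of its restrictions to the blocks, and each factor contains $\Sym_a$ and is contained in $D_a$. A factor containing some $\tau_{il}^1$ contains the translation flipping $i$ and $l$, and so equals $D_a$. The factors are conjugate in $G$. Hence $W=D_a^r$ or $W=\Sym_a^r$.

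\medskip\noindent\textbf{Subcase 1: $W=D_a^r$.}
Here $G\not\le\Sym_n$. The orbits of $W$ have size $2^{(a-1)r}$ and are indexed by the vectors of block parities. On these vectors $G$ induces a group $Q\le\Aut(H_r)$, with kernel $W$. So $\mu(G)=2^{(a-1)r}\mu(Q)$, and by induction and Lemma~\ref{lem:supermult},
\[
|G|=|D_a|^r|Q|\le F(2^{a-1})^rF(\mu(Q))\le F(\mu(G)).
\]

\medskip
From now on $W=\Sym_a^r$, so that $\mu(G)\ge c_a^r$. Every $g\colon x\mapsto\pi(x)\oplus w$ in $G$ conjugates the transpositions in $W$ to transpositions. Thus $w$ is constant on each block. On the vertices that are constant on each block, $G$ induces a transitive group $Q\le\Aut(H_r)$, with kernel $W$. In particular $|G|\le r!\,(2\,a!)^r$. If $G\le\Sym_n$, then $Q\le\Sym_r$ and $|G|\le r!\,a!^r$.

Let $v:=\lfloor a/2\rfloor+1$. For $q\in\{0,1\}^r$, let $X_q$ be the set of vertices whose weight on each $B_p$ is $v$ if $q_p=1$, and $a-v$ if $q_p=0$. These are distinct $W$-orbits, and $G$ permutes them as $Q$ permutes their indices. Hence
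\[
\mu(G)\ge\binom av^r\mu(Q),\qquad |G|=a!^r\,|Q|.
\]
As in Subcase~1, the bound with $f$ follows if $a!\le f\bigl(\binom av\bigr)$, and the bound with $F$ follows if $a!\le F\bigl(\binom av\bigr)$. Both hold for odd $a$, where $\binom av=c_a$. The second also holds for $a=4$ and $a=10$, since $F(4)=4!$ and $F(210)=2^7\,8!>10!$. So let $a$ be even.

\medskip\noindent\textbf{Subcase 2: the bound with $f$, for $G\le\Sym_n$ and $a\ge4$.}
Put $m_r:=\alpha(c_a^r)$ and $j:=j_a$. Then $m_1=a$ and $m_r\ge m_{r-1}+j$. We show that $m_r!/m_{r-1}!\ge r\cdot a!$ for $r\ge2$. This gives $f(\mu(G))\ge m_r!\ge r!\,a!^r\ge|G|$ for all $r\ge1$.

For $a=4$ we have $j=2$ and $m_2=7$, which settles $r=2$. For $r\ge3$ we get $m_{r-1}\ge2r+1$, and $(2r+2)(2r+3)\ge24r$.

For $a\ge6$ we have $j\ge a/2\ge3$, and so $j^2\ge a+j$. Lemma~\ref{lem:factorials}(a) and Bernoulli's inequality give
\[
\frac{m_r!}{m_{r-1}!}\ge\prod_{i=1}^{j}\bigl(a+i+(r-2)j\bigr)
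\ge\frac{(a+j)!}{a!}\Bigl(1+\frac{(r-2)j}{a+j}\Bigr)^{j}\ge2\,a!\,(r-1)\ge r\cdot a!.
\]

\medskip\noindent\textbf{Subcase 3: the bound with $f$, for $G\le\Sym_n$ and $a=2$.}
A vertex with $11$ on one block and $01$ on all others has an orbit of size at least $r2^{r-1}$. For $r=1,2,3,4$ we have $|G|\le2,8,48,384$ and $\mu(G)\ge2,4,12,32$, which suffices.

For $r\ge5$ we have $\mu(G)\ge80\cdot2^{r-5}\ge c_{r+3}$. The group $\Sym_2\wr\Sym_r\ge G$ has $\binom{r+2}2$ orbits on the $4^r$ vertices. Taking the longest one and using $c_{r+2}\le2^{r+1}$, we obtain
\[
\sigma(G)\le\frac{2^rr!\binom{r+2}2}{4^r}=\frac{(r+2)!}{2^{r+1}}\le s_{r+2}\le\frac{s_{r+3}}2\le\varphi(\mu(G)).
\]
Now apply \eqref{eq:phi}. This completes the bound with $f$.

\medskip\noindent\textbf{Subcase 4: the bound with $F$, for $a\ge6$ and $a\ne10$.}
Let $j:=j_a\ge4$. We have $(jr+1)!\ge r!\,(j+1)!^r$. Indeed, in passing from $r-1$ to $r$, the left side gains the factors $j(r-1)+2,\dots,jr+1$, which are at least $2r,3,\dots,j+1$. Since $\mu(G)\ge2^{jr}$, Lemma~\ref{lem:factorials}(b) gives
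\[
F(\mu(G))\ge2^{jr}(jr+1)!\ge r!\,\bigl(2^j(j+1)!\bigr)^r\ge r!\,(2\,a!)^r\ge|G|.
\]

\medskip\noindent\textbf{Subcase 5: the bound with $F$, for $a=2$.}
If $r=1$, then $|G|\le4=F(2)$. If $G$ fixes a vertex, apply the bound with $f$ to a conjugate in $\Sym_n$ and use $f\le F$. So let $r\ge2$, and suppose that $G$, and hence $Q$, has no fixed vertex.

Then $Q$ is transitive on the $2r$ facets of $H_r$. Otherwise an orbit would contain exactly one facet at each position, and their intersection would be a fixed vertex. Consequently, a vertex with $11$ on one block and $01$ on all others has a $G$-orbit of size at least $2r\cdot2^{r-1}\ge2^{r+1}$. Thus $\Phi(\mu(G))\ge(r+2)!/2\ge(r+1)!$.

The group $D_2\wr\Sym_r\ge G$ has order $4^rr!$. The vertices of weight one on exactly $\lfloor r/2\rfloor$ blocks form an orbit of this group, of size $2^rc_r\ge4^r/(r+1)$. Therefore $\sigma(G)\le(r+1)!\le\Phi(\mu(G))$, and \eqref{eq:phi} finishes the proof.
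\end{proof}

\subsection{Combining the cases}

\begin{proof}[Proof of Theorem~\ref{thm:technical}]
We use induction on $n$. Groups without swaps, which include all groups for $n=1$, are covered by Lemma~\ref{lem:noswap} and \eqref{eq:phi}. Transitive groups with swaps are covered by Lemma~\ref{lem:swap}. If $G$ is intransitive, let $\Delta$ be an orbit of positions and $K$ the kernel of the action on $\{0,1\}^\Delta$. Both $G^\Delta$ and $K$ act faithfully in smaller dimension. By induction and Lemmas~\ref{lem:split} and~\ref{lem:supermult},
\[
|G|=|G^\Delta||K|\le F(\mu(G^\Delta))\,F(\mu(K))\le F(\mu(G)).
\]
If $G\le\Sym_n$, the same computation works with $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bounds follow from Proposition~\ref{prop:reduction}, Theorem~\ref{thm:technical} and the Orbit-Stabiliser Theorem. For $n\ge9$ and $M$ in the stated ranges, the extremal groups of Section~\ref{sec:groups} need at most $n$ positions. By Proposition~\ref{prop:reduction}, they stabilise preorders that attain the bounds.
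\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
We saw in Section~\ref{sec:results} that (1) implies (2).

Suppose a preorder has at most $2^{kn}$ images and its largest class has size $M<2^n$. Put $t:=n-\lfloor\log M\rfloor\ge1$. Then $F(M)\le\frac32\cdot2^{n-t}(n-t+1)!$, and Theorem~\ref{thm:main}(a) gives
\[
2^{kn}\ge\frac23\cdot2^t\,\frac{n!}{(n-t+1)!}\ge(n/e)^{t-1}.
\]
The last step holds because the geometric mean of the largest $t-1$ factors of $n!$ is at least $(n!)^{1/n}\ge n/e$. Hence $t\le(k+o(1))n/\log n$. This shows that (2) implies (3), and proves the lower bound in the last assertion.

For the converse, let $1\le t\le n$. Consider a sequence $(L_1,\dots,L_{t-1},E)$ of facets at distinct positions, followed by one of the two parity classes. Order the vertices lexicographically by their membership in these sets. This preorder has $2^t$ colour classes of size $2^{n-t}$. There are at most $(2n)^t$ such sequences, and automorphisms permute them. The choice $t=\lfloor kn/\log(2n)\rfloor$ proves the upper bound in the last assertion.

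Finally, assume (3). There is an integer $C\ge1$ such that $t:=\min\{n,\lceil Cn/\log n\rceil\}$ satisfies $2^{n-t}\le M(n)$ for all $n\ge2$. A CPT-program obtains $n$ as the degree of the input graph and computes $t$. It computes all distances $d(u,v)$ by a fixed-point iteration. The facets are the sets $\{z\mid d(z,u)<d(z,v)\}$ for adjacent $u,v$, and two facets are at the same position if and only if they are equal or disjoint. The parity classes are the sets of vertices at even distance from a given vertex.

The program builds the set of all the above sequences, one entry at a time, and replaces each by its preorder, written as a set of pairs. There are at most $(2n)^t=2^{\Oo(n)}$ sequences, so time and space are polynomial in $2^n$. This proves (1).
\end{proof}

\section{Counting colour classes}
\label{sec:classes}

Theorem~\ref{thm:classes} needs a bound on the number of orbits of a group. We use the forest formed by the basic orbits of a stabiliser chain, which goes back to Jerrum \cite{Jerrum}. The inequalities that it imposes on orbit representatives are also used for symmetry breaking in integer programming \cite{Salvagnin}.

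\begin{lemma}\label{lem:count}
Let $G\le\Sym_n$ have index $R$, and let it have $N$ orbits on $\{0,1\}^n$. For every real $T>e$,
\[
\log N\le\frac{\log R}{\log(T/e)}+T\log(n+1).
\]
\end{lemma}
\begin{proof}
Let $\Delta_i\subseteq\{i,\dots,n\}$ be the orbit of $i$ under the pointwise stabiliser of $1,\dots,i-1$. Write $i\preceq l$ if $l\in\Delta_i$. If $i\le i'$ and $\Delta_i$ meets $\Delta_{i'}$, then $\Delta_{i'}\subseteq\Delta_i$. So $\preceq$ is a partial order in which the elements below any given element form a chain.

The lexicographically least string $x$ of an orbit satisfies $x_i\le x_l$ whenever $i\preceq l$. Otherwise an element of $G$ fixing $1,\dots,i-1$ would produce a smaller string. Hence $N$ is at most the number of order-preserving maps $([n],\preceq)\to\{0,1\}$.

Next, there are at most $R$ order-preserving bijections $u\colon([n],\preceq)\to([n],\le)$, because each coset $uG$ contains at most one. To see this, suppose that $u$ and $u\circ g$ both preserve the order, where $1\ne g\in G$. Let $i$ be the first position moved by $g$. Both $g(i)$ and $g^{-1}(i)$ lie strictly above $i$ in $\preceq$. This gives $u(i)<u(g(i))<u(g(g^{-1}(i)))=u(i)$, a contradiction.

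The \emph{height} of $i$ is the largest size of a chain with least element $i$. Let $n_\ell$ positions have height $\ell$. Any numbering by decreasing height preserves the order, so
\[
\prod_\ell n_\ell!\le R .
\]
Link each position of height $\ell\ge2$ to a position of height $\ell-1$ above it. Positions of equal height are incomparable, so they are linked to different positions. The links therefore partition $[n]$ into chains, exactly $n_\ell$ of which have at least $\ell$ elements. A chain of size $b$ has $b+1=\prod_{\ell\le b}(1+1/\ell)$ order-preserving maps to $\{0,1\}$. Thus
\[
\log N\le\sum_{\ell=1}^n n_\ell\log(1+1/\ell).
\]
The terms with $n_\ell<T$ sum to at most $T\log(n+1)$. Every other term is at most $n_\ell\le\log(n_\ell!)/\log(T/e)$, and these sum to at most $\log R/\log(T/e)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
The stabiliser of the preorder in $\Sym_n$ has index at most $2^{kn}$, and every colour class is a union of its orbits. Apply Lemma~\ref{lem:count} with $T=n/\log^3n$. The preorders in the proof of Corollary~\ref{cor:threshold}, with $t=\lfloor kn/\log(2n)\rfloor$, show that the constant is optimal.
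\end{proof}

\section{Concluding remarks and future research}

For the size of colour classes on hypercubes, counting automorphic images gives the whole answer: every size that a polynomial orbit permits is reached by a CPT-program. The lower bounds use nothing but symmetry and size. They apply to every isomorphism-invariant model that stores polynomially bounded hereditarily finite sets.

Theorem~\ref{thm:classes} is sharp only up to the $o(1)$ term in the exponent. We have not determined the least orbit size of a preorder with a prescribed number of classes exactly. It would also be interesting to find the analogue of Theorem~\ref{thm:main} for Hamming graphs over larger alphabets, where a vertex stabiliser no longer acts faithfully on the positions.

\end{document}
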